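\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\fav}{Fav}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the projections and the analytic capacity of Venetian blind sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the open half of Vitushkin's conjecture for the compact sets obtained from a segment by iterating Venetian blinds, cranks and other periodic patterns of bounded complexity, each segment being subdivided at a much smaller scale than the previous one. The result holds in the stronger form $\int|\pi_\theta E|^2d\theta\le C\gamma(E)^2$, where $\gamma$ is analytic capacity. We also answer Marstrand's visibility question for purely $m$-unrectifiable sets which give no mass to $(m+1)$-planes. It follows that his question in any codimension is equivalent to the one in codimension one.
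\end{abstract}

\section{Introduction}

We study two questions about the lines which meet a fractal set. Identify the plane with $\C$, put $\pi_\theta z=\operatorname{Re}(e^{-i\theta}z)$, and write $|A|$ for the Lebesgue measure of $A\subset\R$. The Favard length of a compact set $E\subset\C$ is
\[
\fav(E)=\int_0^\pi|\pi_\theta E|\,d\theta .
\]
Besicovitch proved that it vanishes when $E$ is purely unrectifiable and has finite length. For self-similar sets more is known. Ero\u{g}lu \cite{Er} showed that a dense set of rotations makes every orthogonal and radial projection null in the similarity dimension. For a class of such sets he also bounded the Favard length of small neighborhoods. See \cite{NPV,MU,JMMR} for later decay estimates.

Much of the interest in these estimates comes from a conjecture of Vitushkin \cite{Vi}. The analytic capacity $\gamma(E)$ is the supremum of $|f'(\infty)|$ over the functions $f$ which are analytic off $E$ and bounded by $1$. It is zero exactly when $E$ is removable for bounded analytic functions. Vitushkin conjectured that $\gamma(E)=0$ if and only if $\fav(E)=0$. This is true for sets of $\sigma$-finite length \cite{Ca,Da,To} and false in general \cite{Ma86}; Jones and Murai \cite{JM} found a set with $\fav(E)=0$ and $\gamma(E)>0$. It is still unknown whether $\fav(E)>0$ implies $\gamma(E)>0$, and whether
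\begin{equation}\label{vit}
\fav(E)\le C\gamma(E).
\end{equation}

Chang and Tolsa \cite{CT} proved that $\gamma(E)>0$ if $E$ supports a single nonzero measure whose projections are square integrable over an interval of directions. D\k{a}browski and Villa \cite{DV} treated sets with plenty of big projections at all scales. Inequality (\ref{vit}) is known for the neighborhoods of some self-similar sets \cite{MU,JMMR}, and random Cantor sets with equal radii in each generation are studied in \cite{CDD}. One difficulty in the general case is that positive Favard length provides a different measure for each direction, and these measures may be mutually singular.

Sets with unusual projections are normally made by replacing segments, again and again, with fine periodic patterns. The Venetian blinds of \cite{Tal,Fa} and the cranks of \cite{Mu87,JM} are examples. This is also the natural way to attack an inequality such as (\ref{vit}): one finds a pattern which improves the ratio of the two sides and repeats it at widely separated scales. The converse of (\ref{vit}) was disproved in this way. Our main result shows that, in the following setting, the method cannot disprove (\ref{vit}).

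\medskip
{\bf Theorem.\ }\emph{Let $E$ be obtained from a segment by iterating arbitrary Venetian blinds, cranks and doublings, and periodic patterns of complexity at most $M$, at sufficiently separated scales. Then}
\begin{equation}\label{L2}
\fav(E)\le\sqrt\pi\left(\int_0^\pi|\pi_\theta E|^2\,d\theta\right)^{1/2}\le C(M)\,\gamma(E).
\end{equation}
\medskip

The terms are defined in Section \ref{sec_cap}, where the result appears as Theorem \ref{Main}. Nothing is assumed about the length of $E$, and different parts of $E$ may follow different instructions. The exponent $2$ is the largest one can hope for on general sets. Indeed, Murai \cite{Mu90} found sets $E$ on graphs of length $1$ with $|\pi_0E|=a$ arbitrarily small and $\gamma(E)\le a^{3/2-\ep}$, and such a set has $|\pi_\theta E|\ge a/2$ for $|\theta|\le ca$.

The proof runs as follows. The segments met by a random line form a branching process with many types. Such processes were used for cranks by Murai \cite{Mu87}, and for random Cantor sets in \cite{PS}. From the survival probabilities we build one measure for each direction, and we show that the variances of their projections have a bounded sum over the whole construction. At a given step the variance can be small only near a thin set of directions, in which ends of segments line up. This allows us to bound the Menger curvature of the \emph{average} of the measures by the average of the variances. Melnikov's inequality then gives (\ref{L2}).

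We have not been able to settle Vitushkin's conjecture. Our class is restricted in three ways: the periodic copies of a segment follow the same instructions afterwards, the segments of a pattern are disjoint, and each segment is subdivided at a scale of its own. In particular, we do not cover constructions which use one scale for a whole generation.

\medskip
\noindent\emph{Example. }Alternate two operations. First replace every segment by two nearby parallel copies. Then replace each copy by a Venetian blind, whose angle and length may depend in any way on the sequence of earlier choices between the two copies. In this way the two halves of every piece can be sent to serve different sets of directions. If the scales are sufficiently separated, (\ref{L2}) holds for the limit set with an absolute constant.
\medskip

Our second question concerns visibility. Let $E\subset\R^n$ be purely $m$-unrectifiable with $\Ha^m(E)<\infty$. Is it true that, for $\Ha^m$-almost every $a\in E$, almost every $(n-m)$-plane through $a$ meets $E$ only at $a$? Marstrand \cite{Mar} asked this in the plane; see also \cite{Ma04,OS,Tas}. The answer is yes for planar self-similar sets \cite{SS}. In general the points from which $E$ is visible form a set of dimension at most $m$ \cite{Mar,Ma81}, which is not enough to decide the question. We prove:

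\medskip
{\bf Theorem.\ }\emph{If $E$ gives no mass to any $(m+1)$-plane, then the points from which $E$ is visible lie in countably many $m$-planes, and the answer to Marstrand's question is yes.}
\medskip

This reduces the question to $n=m+1$ (see Corollary \ref{red}). That case, which includes the planar one, remains open.

\section{Projections and analytic capacity of Venetian blind sets}\label{sec_cap}

We begin with the construction.

\begin{definition}
A \emph{pattern} is a finite list of segments $I_j=a_j+[0,z_j]$, $z_j\neq0$, such that the translates $I_j+k$, $k\in\Z$, are pairwise disjoint. To \emph{refine} a segment $S=x+[0,e]$ by this pattern, with parameter $n$, is to replace $S$ by the segments
\[
x+\frac en\,(I_j+k),\qquad 0\le k<n .
\]
\end{definition}

A \emph{blind} is a pattern with one segment $[0,z]$. Here $z$ can be any nonreal number, or any real number with $0<|z|<1$. A \emph{crank} is a pattern $I_1=[0,u]$, $I_2=ih+[u,1]$ with $0<u<1$ and $h>0$. A pattern has \emph{complexity at most $M$} if it has at most $M$ segments, these lie in $B(0,M)$ and have length at least $1/M$, and the translates $I_j+k$ are at mutual distance at least $1/M$. Every pattern has finite complexity.

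We allow one more pattern, the \emph{doubling} $I_1=[0,1]$, $I_2=i+[0,1]$. Its translates touch, and we join them up: refining $S$ by the doubling means replacing $S$ by $S$ and $S+ie/n$.

A \emph{scheme} is a rooted tree in which every vertex $v$ carries a pattern and has one child $w$ for each segment $I_w=a_w+[0,z_w]$ of that pattern. We write $o$ for the root and $|v|$ for the generation of $v$. Put $e_o=1$ and $e_w=e_vz_w$.

Let $\cS_0$ consist of the segment $[0,1]$, which has \emph{type} $o$. To obtain $\cS_j$, take one segment of $\cS_{j-1}$ whose type $v$ is of the lowest generation present, and refine it by the pattern of $v$ with parameter $n_j$. The copies of $I_w$ get type $w$. Each segment of type $v$ is thus a translate of $t[0,e_v]$ for some $t>0$, and these numbers $t$ add up to $1$.

We say that something holds \emph{if the $n_j$ increase fast enough} if it holds whenever each $n_j$ exceeds a bound depending on the scheme and on the earlier steps. Let $E_j$ be the union of $\cS_j$. We always take $n_j$ so large that the segments of $\cS_j$ are disjoint and the Hausdorff distance between $E_j$ and $E_{j-1}$ is at most $2^{-j}/\#\cS_{j-1}$. Then $E_j$ converges to a compact set $E$, and
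\begin{equation}\label{limit}
|\pi_\theta E|\le|\pi_\theta E_j|+2^{1-j}.
\end{equation}

\begin{theorem}\label{Main}
Let $M\ge2$. Suppose that every pattern of the scheme is a blind, a crank, the doubling, or a pattern of complexity at most $M$. If the $n_j$ increase fast enough, then
\[
\int_0^\pi|\pi_\theta E|^2\,d\theta\le C\gamma(E)^2,
\]
where $C$ depends only on $M$.
\end{theorem}

From now on $A\lesssim B$ means $A\le CB$ with $C$ depending only on $M$. Sums and products over $w$ run over the children of $v$.

Put $p_v=|\pi_\theta e_v|$, and discard the countably many $\theta$ for which some $p_v$ vanishes. For a child $w$ of $v$, let
\[
N_w(t)=\#\{k\in\Z:\ t\in\pi_\theta(e_v(I_w+k))\}.
\]
This function has period $p_v$ and mean $p_w/p_v$, and $N_w\le p_w/p_v+1$. We denote the mean and the variance over a period by $\E_v$ and $\var_v$. Define $q^k_v=1$ if $|v|\ge k$, and
\begin{equation}\label{rec}
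q_v^k=1-\E_v\prod_w(1-q_w^k)^{N_w}\qquad\text{if }|v|<k,
\end{equation}
with $0^0=1$. By induction $q_v^k$ decreases with $k$, and its limit $q_v$ satisfies the same recursion. It is the survival probability of our branching process. Note that
\begin{equation}\label{child}
q_v\ge q_w\min(1,p_w/p_v).
\end{equation}
Finally, let $b(\theta)=p_oq_o$. Norms of functions of $\theta$ are taken on $[0,\pi)$.

The first lemma compares the projections of $E$ with this model.

\begin{lemma}\label{proj}
If the $n_j$ increase fast enough, then $\int_0^\pi|\pi_\theta E|^2d\theta\le4\|b\|_2^2$.
\end{lemma}

\begin{proof}
Write $q^k_S=q_v^k$ when $S$ has type $v$, and let
\[
\Lambda^k_j=\int_\R\Big(1-\prod_{S\in\cS_j}\big(1-q^k_S\one_{\pi_\theta S}\big)\Big)\,dt .
\]
Suppose that step $j$ refines a segment $S$ of type $v$, with $|v|<k$ and parameter $n$. Let $g$ be the product of the factors which come from the other segments, $h$ the product of the new factors, and $h_0=1-q_v^k\one_{\pi_\theta S}$. Then $|\Lambda^k_j-\Lambda^k_{j-1}|=|\int g(h-h_0)|$.

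Except within distance $O(1/n)$ of the endpoints of $\pi_\theta S$, the function $h$ equals $1$ off $\pi_\theta S$. With the same exception, it agrees on $\pi_\theta S$ with a function of period $|\pi_\theta S|/n$ whose mean is $1-q_v^k$, by (\ref{rec}). The step function $g$ has at most $2\#\cS_{j-1}$ jumps. A period which contains no jump and is not near an endpoint contributes nothing to the integral. Hence $|\Lambda_j^k-\Lambda_{j-1}^k|=O(1/n)$, uniformly in $\theta$ and $k$. So, given $\ep>0$, we can make this difference at most $2^{-j}\ep$.

At the step $j$ when all the segments have reached generation $k$, we have $\Lambda_j^k=|\pi_\theta E_j|$. Letting $k\to\infty$ and using (\ref{limit}), we get for every $i\ge0$
\[
|\pi_\theta E|\le\lim_{k\to\infty}\Lambda^k_i+2^{-i}\ep\le\sum_{S\in\cS_i}q_S|\pi_\theta S|+2^{-i}\ep .
\]
If $\|b\|_2>0$, take $i=0$ and $\ep=\|b\|_2/\sqrt\pi$. Otherwise (\ref{child}) shows that every $q_v$ vanishes for almost every $\theta$, and we take $\ep=1$ and let $i\to\infty$.
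\end{proof}

We now spread the mass $b(\theta)$ over the tree. Let $Y_v=\sum_wN_wq_w$ and $\bar Y_v=\E_vY_v$. Then $q_v\le\min(1,\bar Y_v)$, and $q_v>0$ whenever $\bar Y_v>0$. Put $\kappa_o=1$. For the children $w$ of $v$ put $\kappa_w=\kappa_vq_v/\bar Y_v$, or $\kappa_w=\kappa_v$ if $\bar Y_v=0$. Define
\[
m_v=\kappa_vq_v,\qquad W_v=\sum_wN_wm_w,\qquad V_v=p_v\var_vW_v .
\]
Then $0\le m_v\le1$ and $\E_vW_v=m_v$, that is,
\begin{equation}\label{flow}
p_vm_v=\sum_wp_wm_w .
\end{equation}

\begin{lemma}\label{variance}
For each $\theta$ we have $\sum_vV_v\le(M+4)\,b(\theta)$.
\end{lemma}

\begin{proof}
Let $X=\sum\xi_l$ be a finite sum of independent Bernoulli variables, with mean $Y$. We claim that
\begin{equation}\label{bern}
\E\,X(X-1)\le(2+Y)\,\E(X-1)^+ .
\end{equation}
For $i<j$, let $A_{ij}$ be the event that $\xi_i$ is the first nonzero variable and $\xi_j=1$. Then $(X-1)^+=\sum_{i<j}\one_{A_{ij}}$. On $A_{ij}$ we have $X=2+\sum_{l>i,\,l\ne j}\xi_l$, and the last sum is independent of $A_{ij}$. Since $X(X-1)=X(X-1)^+$, the claim follows.

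Assume $\bar Y_v>0$. For fixed $t$, apply (\ref{bern}) with $N_w(t)$ variables of mean $q_w$ for each $w$. This gives
\[
Y_v^2-\sum_wN_wq_w^2\le(2+Y_v)\Big(Y_v-1+\prod_w(1-q_w)^{N_w}\Big).
\]
Here $2+Y_v\le2+M+\bar Y_v\le(M+3)\bar Y_v/q_v$, and the last bracket is nonnegative with mean $\bar Y_v-q_v$. Take the mean and multiply by $p_v\kappa_w^2$. Since $\kappa_w\bar Y_v=m_v$ and $\kappa_w(\bar Y_v-q_v)/q_v=\kappa_v-\kappa_w$, we obtain
\[
p_v\E_vW_v^2-\sum_wp_wm_w^2\le(M+3)\,p_vm_v(\kappa_v-\kappa_w).
\]
By (\ref{flow}), this says that
\[
V_v\le\Big(\sum_wp_wm_w^2-p_vm_v^2\Big)+(M+3)\Big(p_vm_v\kappa_v-\sum_wp_wm_w\kappa_w\Big).
\]
This also holds when $\bar Y_v=0$, since all the terms vanish. The sum over $|v|<k$ telescopes. It is at most $\sum_{|v|=k}p_vm_v^2+(M+3)b\le(M+4)b$.
\end{proof}

By Lemma \ref{proj} we may assume $\|b\|_2>0$, and it remains to show that $\gamma(E)\gtrsim\|b\|_2$. We average over the directions with the weight $\phi=b/\|b\|_2$. Let
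\[
\mu_v=\int_0^\pi\phi\,p_vm_v\,d\theta,\qquad\Theta_v=\frac{\mu_v}{|e_v|},\qquad\cV_v=\int_0^\pi\phi\,V_v\,d\theta .
\]
Then $\mu_v=\sum_w\mu_w$, and
\begin{equation}\label{totals}
\mu_o=\|b\|_2,\qquad\Theta_v\le\|\phi\|_1\le\sqrt\pi,\qquad\sum_v\cV_v\le(M+4)\mu_o .
\end{equation}

The Menger curvature $c(x,y,z)$ is the inverse of the radius of the circle through $x,y,z$. It is zero if the points are collinear or not distinct. The curvature of a measure $\nu$ is $c^2(\nu)=\iiint c^2\,d\nu\,d\nu\,d\nu$. Let $\sigma_v$ be the periodic measure which has density $\Theta_w$, with respect to length, on $e_v(I_w+\Z)$. Let $K_v$ be its curvature per period; this means that one of the three points, no matter which, is restricted to one period. Finally put
\[
\Delta_v=\Theta_v^3|e_v|-\sum_w\Theta_w^3|e_w| .
\]
Our aim is to bound $K_v$ by $\cV_v$ and $\Delta_v$. These three quantities scale in the same way under similarities, and a rotation only shifts $\theta$. So in Lemmas \ref{edge} and \ref{curv} and in the proof of Proposition \ref{key} we fix $v$ and assume that $e_v=1$. Then $p_v=|\cos\theta|$.

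For $z\in\C\setminus\Z$ define
\begin{gather*}
J(z)=\min\big(1,\dist(z,\Z)\big),\qquad D_z(\theta)=\min_{k\in\Z}|\pi_\theta(z-k)|,\\
\psi_z(\theta)=\min\Big(1,\frac{|\cos\theta|}{\min(1,|z|)}\Big).
\end{gather*}
Note that $D_z\le\frac12|\cos\theta|$ and $\psi_z\ge|\cos\theta|$. The next lemma is the source of the exponent $2$ in Theorem \ref{Main}.

\begin{lemma}\label{cube}
If $0\le g\le\psi_z$, then $J(z)\big(\int\phi g\big)^3\lesssim\int\phi\,g^2D_z$.
\end{lemma}

\begin{proof}
Write $z=x+iy$ and omit the subscript $z$. We first show that
\begin{equation}\label{res}
\int_{\{\psi D\le s\}}\psi^2\,d\theta\le Bs\quad\text{for all }s>0,\qquad\text{where }B=\frac{20\pi}{J(z)} .
\end{equation}
Let $A_k$ be the set of $\theta$ where $D=|\pi_\theta(z-k)|$, and let $\psi^{(k)}$ be the supremum of $\psi$ on $A_k$. The part of the integral over $A_k$ is at most
\[
\int_0^\pi\min\Big(\psi^{(k)},\frac s{|\pi_\theta(z-k)|}\Big)^2d\theta\le\frac{2\pi s\,\psi^{(k)}}{|z-k|}.
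\]
At most two integers have $|k-x|<1$, and for these $\psi^{(k)}/|z-k|\le1/J(z)$. Suppose $|k-x|\ge1$ and put $H=\max(1,|y|)$. On $A_k$ the bound $D\le\frac12|\cos\theta|$ gives $|\cos\theta|\le2|y|/|k-x|$. Hence $\psi^{(k)}\le2H/\max(|k-x|,H)$. Also $|z-k|\ge\max(|k-x|,H)$. So the sum of $\psi^{(k)}/|z-k|$ over these $k$ is at most $4\sum_{j\ge1}H/\max(j,H)^2\le8$. This proves (\ref{res}).

Let $\alpha=\frac12\int\phi g$, which we may assume positive. Put $s=\alpha^2/B$ and $R=\{\psi D\le s\}$. Since $\|\phi\|_2=1$, (\ref{res}) gives $\int_R\phi g\le\alpha$. It also gives
\[
\int_{R^c}D^{-2}=\int_{R^c}\psi^2(\psi D)^{-2}\le\int_s^\infty2r^{-3}Br\,dr=\frac{2B^2}{\alpha^2}.
\]
Using the Cauchy--Schwarz inequality twice, we get
\[
\alpha^2\le\Big(\int_{R^c}\phi g\Big)^2\le\int\phi g^2D\cdot\Big(\int_{R^c}D^{-2}\Big)^{1/2}\le\frac{\sqrt2B}{\alpha}\int\phi g^2D. \qedhere
\]
\end{proof}

\begin{lemma}\label{edge}
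Suppose that the pattern of $v$ is not the doubling. Fix a child $w$, and let $Z$ be the set of differences $a-a_w$, where $a$ runs over the other endpoints of the segments of the pattern. If $0\le g\le m_w$ and $g\le\psi_z$ for all $z\in Z$, then
\[
\min_{z\in Z}J(z)\,\Big(\int\phi g\Big)^3\lesssim\cV_v .
\]
\end{lemma}

\begin{proof}
The translates of the segments are disjoint, so $Z$ contains no integer. Let $d=\min_{z\in Z}D_z$, so that $d\le p_v/2$. If $d>0$, the periodic step function $W_v$ jumps by $\pm m_w$ at $\pi_\theta a_w$ and is constant on an interval of length $d$ on either side of this point. Therefore $V_v\ge\frac12m_w^2d\ge\frac12g^2d$. Now split the directions into at most $2M$ sets, according to which $z$ gives the minimum, and apply Lemma \ref{cube} to the restriction of $g$ to each set.
\end{proof}

For a unit complex number $\tau$, let $s_\tau(x,y)$ be the absolute value of the sine of the angle between $x-y$ and $\tau$.

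\begin{lemma}\label{curv}
Suppose that $\sigma_v(B(x,r))\le Lr$ for all $x$ and $r$. Let $\rho\ge0$, and put
\[
F=\iint_{|x-y|\le\rho}\frac{s_\tau(x,y)^2}{|x-y|}\,d\sigma_v\,d\sigma_v,\qquad
G=\iint\frac{s_1(x,y)^2}{\max(|x-y|,\rho)}\,d\sigma_v\,d\sigma_v,
\]
where $x$ is restricted to one period. The triples of diameter at most $\rho$ contribute at most $96LF$ to $K_v$, and the other triples at most $96LG$.
\end{lemma}

\begin{proof}
At the cost of a factor $3$ we may assume that $[y,z]$ is the longest side of the triple. By the law of sines, for any unit $\tau'$,
\[
c(x,y,z)^2\le8\,\frac{s_{\tau'}(x,y)^2+s_{\tau'}(x,z)^2}{|y-z|^2}.
\]
Take $\tau'=\tau$ if $|y-z|\le\rho$ and $\tau'=1$ otherwise. The two terms have the same integral. In the first one integrate with respect to $z$, using $|y-z|\ge|x-y|$ and $\int_{|y-z|\ge r}|y-z|^{-2}d\sigma_v(z)\le2L/r$.
\end{proof}

We can now prove the main estimate.

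\begin{proposition}\label{key}
There are constants $A$, $C$ and $L_0$, depending only on $M$, such that for every $v$
\[
K_v\le A\Delta_v+C\cV_v\qquad\text{and}\qquad\sigma_v(B(x,r))\le L_0r\quad\text{for all }x,r .
\]
\end{proposition}

\begin{proof}
In each case below we find a growth constant $L$ for $\sigma_v$, which is bounded because of (\ref{totals}). We also prove one of the two statements
\begin{equation}\label{alt}
K_v\lesssim\Delta_v\qquad\text{or}\qquad\max(K_v,-\Delta_v)\lesssim\cV_v ,
\end{equation}
and this is enough. We will use repeatedly that
\begin{equation}\label{lines}
\int_\R\frac{h^2\,ds}{(s^2+h^2)^{3/2}}\le2,\qquad\int_d^\infty\frac{h^2\,ds}{(s^2+h^2)^{3/2}}\le\frac{h^2}{2d^2}.
\end{equation}

\emph{The doubling.} Let $\Theta_1,\Theta_2$ be the densities of the two children. We can take $L=2(\Theta_1+\Theta_2)$. With $\rho=0$ we have $G\le4\Theta_1\Theta_2$ by (\ref{lines}). Since $\Delta_v=3\Theta_1\Theta_2(\Theta_1+\Theta_2)$, Lemma \ref{curv} gives $K_v\le256\Delta_v$.

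\smallskip
\emph{Cranks.} Take $L$ as above and $\rho=0$, and put $J=\min(h,u,1-u)$. Then
\[
G=2\Theta_1\Theta_2\int_0^u\int_{[u,1]+\Z}\frac{h^2\,dt\,ds}{((s-t)^2+h^2)^{3/2}} .
\]
By (\ref{lines}) the double integral is at most $2u$, and by symmetry at most $2(1-u)$. The inner integral is also at most $h^2/\min(s,u-s)^2$, so the double integral is $\lesssim h$. Thus $K_v\lesssim J\max(\Theta_1,\Theta_2)^3$. Apply Lemma \ref{edge} to each child, with $g=m_i|\cos\theta|$. We have $\int\phi g=\Theta_i$ and $J(z)\ge J$ for all $z\in Z$. It follows that $K_v\lesssim\cV_v$.

Next, $\Theta_v=u\Theta_1+(1-u)\Theta_2$. By Taylor's formula and the Cauchy--Schwarz inequality,
\[
-\Delta_v\le3\sqrt\pi\,u(1-u)(\Theta_1-\Theta_2)^2\le3\pi\int\phi\,|\cos\theta|\,u(1-u)(m_1-m_2)^2 .
\]
Both $N_1$ and $N_2$ have standard deviation $\sqrt{u(1-u)}$. The triangle inequality gives $\var_vW_v\ge u(1-u)(m_1-m_2)^2$, and so $-\Delta_v\le3\pi\cV_v$.

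\smallskip
\emph{Patterns of complexity at most $M$.} Let $\Theta=\max_w\Theta_w$. Then $L\lesssim\Theta$ and $-\Delta_v\lesssim\Theta^3$. With $\rho=1/(2M)$, the triples of diameter at most $\rho$ are collinear. Since $s_1(x,y)\le2M/|x-y|$, we have $G\lesssim\Theta^2$. Hence $K_v\lesssim\Theta^3$. Apply Lemma \ref{edge} with $g=\min(1,|z_w|)\,m_wp_w/|z_w|$. This is allowed, because $g\le m_w$ and, by (\ref{flow}), $g\le|\cos\theta|$. We have $\int\phi g\ge\Theta_w/M$ and $J(z)\ge1/M$ on $Z$. So $\Theta^3\lesssim\cV_v$.

\smallskip
\emph{Blinds.} Let the segment be $[0,z]$. Put $\ell=|z|$, $\tau=z/\ell$, $\eta=|\operatorname{Im}\tau|$, $\rho=\max(1,\ell)$ and $\Theta=\Theta_w$, so that $\Theta_v=\Theta\ell$. A ball of radius $r$ meets at most $\ell+2r+1$ of the segments $k+[0,z]$, each in length at most $\min(2r,\ell)$. So we can take $L=6\Theta\rho$.

Pairs of points on one segment do not contribute to $F$. Only the segments with $|k|\le2\rho$ come within distance $\rho$ of $[0,z]$, and by (\ref{lines}) each contributes at most $2\Theta^2\ell$. Since $s_1(x,y)\le\min(1,\ell\eta/|x-y|)$, we have $G\le3\Theta\ell L$. Therefore
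\begin{equation}\label{crude}
K_v\lesssim\Theta^3\ell\rho^2 .
\end{equation}
If $\ell>3/2$, then $\Delta_v=\Theta^3\ell^3(1-\ell^{-2})\ge\frac59\Theta^3\ell^3$, and the first statement in (\ref{alt}) holds.

Let $\ell\le3/2$ and $J=J(z)$. Apply Lemma \ref{edge} with $g=m_wp_w/\ell$. By (\ref{flow}) we have $g\le\min(1,|\cos\theta|/\ell)\le\psi_z$, and we get $J\Theta^3\lesssim\cV_v$. Moreover $-\Delta_v=\Theta^3\ell(1-\ell^2)\le2J\Theta^3$. It remains to check that $K_v\lesssim J\Theta^3$. If $|z-1|\ge1/4$ and $|z+1|\ge1/4$, then $J\ge\ell/6$ and this follows from (\ref{crude}).

Otherwise, replacing $z$ by $-z$ if necessary, we have $J=|z-1|<1/4$ and $\eta\le\frac43J$. The segments with $|k|=2$ contribute $\lesssim\Theta^2\eta^2$ to $F$. The segments with $|k|=1$ lie on lines at distance $\eta$ from the line of $[0,z]$. Their orthogonal projections onto that line overlap $[0,z]$ in length at most $J+\eta^2$. By (\ref{lines}) they contribute $\lesssim\Theta^2(J+\eta)$. So $F\lesssim\Theta^2J$. In $G$, use $s_1\le s_\tau+\eta$ when $|x-y|\le\rho$, and $s_1\le\ell\eta/|x-y|$ otherwise. This gives $G\lesssim F+\Theta^2\eta^2\lesssim\Theta^2J$, and Lemma \ref{curv} finishes the proof.
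\end{proof}

To conclude we use Melnikov's inequality \cite{Me}: if $\nu$ is a nonzero finite measure on a compact set $E$, and $\nu(B(x,r))\le r$ for all $x$ and $r$, then
\begin{equation}\label{mel}
\gamma(E)\ge c\,\frac{\nu(E)^{3/2}}{(\nu(E)+c^2(\nu))^{1/2}}
\end{equation}
with an absolute constant $c>0$.

\begin{proof}[Proof of Theorem \ref{Main}]
The sum of $\Delta_v$ over $|v|<k$ telescopes, and is at most $\Theta_o^3\le\pi\mu_o$. By Proposition \ref{key} and (\ref{totals}),
\begin{equation}\label{sumK}
\sum_vK_v\lesssim\mu_o .
\end{equation}
Let $\nu_j$ be the measure on $E_j$ which has density $\Theta_v$ on the segments of type $v$. Its mass is $\mu_o$. Suppose that step $j$ refines $S$, a translate of $t[0,e_v]$, with parameter $n$. The new part of $\nu_j$ consists of $n$ periods of a copy of $\sigma_v$ scaled by $t/n$. Also, $\nu_j$ is obtained from $\nu_{j-1}$ by moving mass through distances $O(1/n)$.

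We may assume $L_0\ge2\sqrt\pi$. Choose $\delta>0$ so that, for large $n$, no ball of radius at most $\delta$ meets both a new segment and an old one. Let $L'\ge L_0$ be a growth constant for $\nu_{j-1}$. Then $\nu_j(B(x,r))\le L'r$ for $r\le\delta$, and $\nu_j(B(x,r))\le L'(r+O(1/n))$ for $r>\delta$. So if the $n_j$ increase fast enough,
\[
\nu_j(B(x,r))\le2L_0r\qquad\text{for all }j,x,r .
\]

Next consider $c^2(\nu_j)$. The triples which lie in the new segments contribute at most $tK_v$, and those which lie in the old segments contribute the same amount as before. On the remaining triples $c$ is bounded, and it is continuous where the three points are distinct. As $n\to\infty$, the new part of $\nu_j$ converges weakly to the restriction of $\nu_{j-1}$ to $S$, which has no atoms. So the contribution of these triples converges to its previous value. Hence, for large $n$,
\[
c^2(\nu_j)\le c^2(\nu_{j-1})+tK_v+2^{-j}\mu_o .
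\]
The numbers $t$ of a given type add up to $1$, so (\ref{sumK}) gives $c^2(\nu_j)\lesssim\mu_o$ for all $j$.

Let $\nu$ be a weak limit point of the $\nu_j$. It is supported on $E$, has mass $\mu_o$ and satisfies the same growth bound. Since $c$ is lower semicontinuous, $c^2(\nu)\lesssim\mu_o$. Applying (\ref{mel}) to $\nu/(2L_0)$ we get $\gamma(E)\gtrsim\mu_o=\|b\|_2$. Together with Lemma \ref{proj}, this proves the theorem.
\end{proof}

\section{Visibility in higher codimension}\label{sec_vis}

In this section $1\le m\le n-2$, and $E\subset\R^n$ is a purely $m$-unrectifiable Borel set with $\Ha^m(E)<\infty$. All planes are affine.

\begin{definition}
The set $E$ is \emph{visible} from $a\in\R^n$ if the $(n-m)$-planes through $a$ which meet $E\setminus\{a\}$ form a set of positive measure.
\end{definition}

\begin{theorem}\label{MainVis}
The points from which $E$ is visible are contained in countably many planes, each of which either has dimension at most $m$, or has dimension $m+1$ and meets $E$ in positive $\Ha^m$ measure. In particular, if $E$ gives no mass to $(m+1)$-planes, then $E$ is invisible from $\Ha^m$-almost all of its points.
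\end{theorem}

We use the Besicovitch--Federer theorem in the following form (see \cite{Ma95}, Theorems 15.21 and 18.1). Let $F\subset\R^d$ be measurable, with $m<d$ and $\Ha^m(F)<\infty$. If the $(d-m)$-planes which meet $F$ have positive measure, then $\Ha^m(F\cap N)>0$ for some $m$-dimensional $C^1$ submanifold $N$.

\begin{lemma}\label{cone}
If $E$ is visible from $a$, there is an $(m+1)$-dimensional $C^1$ submanifold $\Sigma$ such that $\Ha^m(E\cap\Sigma)>0$ and $a\in y+T_y\Sigma$ for all $y\in\Sigma$.
\end{lemma}

\begin{proof}
Take $a=0$. Cover $\R^n\setminus\{0\}$ by countably many compact sets, each contained in an open coordinate half-space. For one of them, say $Q\subset\{x_n>0\}$, the set $E\cap Q$ is visible from $0$. The map $f(x)=x/x_n$ sends $\{x_n>0\}$ onto the hyperplane $H=\{x_n=1\}$ and is Lipschitz on $Q$. Intersection with $H$ is a diffeomorphism from the $(n-m)$-planes through $0$ which meet $H$ onto the $(n-1-m)$-planes of $H$. So the Besicovitch--Federer theorem applies in $H$ to $F=f(E\cap Q)$ and gives a submanifold $N$. Let $\Sigma=f^{-1}(N)$. This is a cone with vertex $0$. Since $f$ maps $E\cap Q\cap\Sigma$ onto $F\cap N$, we have $\Ha^m(E\cap\Sigma)>0$.
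\end{proof}

The next lemma gives a simple version of the tangent fields of \cite{ACP}.

\begin{lemma}\label{field}
There are a Borel set $E'\subset E$ and a Borel field of $(m+1)$-planes $P(y)\ni y$, $y\in E'$, with the following property. If $\Sigma$ is an $(m+1)$-dimensional $C^1$ submanifold, then $\Ha^m$-almost every $y\in E\cap\Sigma$ belongs to $E'$ and satisfies $P(y)=y+T_y\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma,\Sigma'$ be two such submanifolds, and suppose that their tangent planes differ at a common point $y$. Near $y$ there is a $C^1$ function which vanishes on $\Sigma'$ and whose differential does not vanish on $T_y\Sigma$. So near $y$ the set $\Sigma\cap\Sigma'$ lies in an $m$-dimensional $C^1$ submanifold. As $E$ is purely unrectifiable, the tangent planes agree at almost every point of $E\cap\Sigma\cap\Sigma'$.

Since $\Ha^m(E)<\infty$, there is a sequence $\Sigma_1,\Sigma_2,\dots$ of such submanifolds which maximizes the measure of $E'=E\cap\bigcup\Sigma_i$. For $y\in E'$ let $P(y)=y+T_y\Sigma_i$, where $i$ is the least index with $y\in\Sigma_i$.
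\end{proof}

\begin{proof}[Proof of Theorem \ref{MainVis}]
For a plane $\Pi$ of any dimension let $E_\Pi=\{y\in E':\Pi\subset P(y)\}$, and call $\Pi$ \emph{heavy} if $\Ha^m(E_\Pi)>0$. By Lemmas \ref{cone} and \ref{field}, every point from which $E$ is visible is heavy. Heavy planes have dimension at most $m+1$, so each such point lies in a maximal heavy plane.

If $\Pi$ and $\Pi'$ are distinct maximal heavy planes, the plane which they span is not heavy. Hence $\Ha^m(E_\Pi\cap E_{\Pi'})=0$. It follows that there are only countably many maximal heavy planes. If one of them has dimension $m+1$, then $y\in P(y)=\Pi$ for all $y\in E_\Pi$, and so $\Ha^m(E\cap\Pi)>0$. This proves the first statement. The second follows because $E$ meets every $m$-plane in a null set.
\end{proof}

\begin{corollary}\label{red}
For each $m$ and each $n\ge m+2$, Marstrand's question has a positive answer for $m$-dimensional sets in $\R^n$ if and only if it has one for $m$-dimensional sets in $\R^{m+1}$.
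\end{corollary}

\begin{proof}
Let $\Pi$ be an $(m+1)$-plane and $a\in\Pi$. A random $(n-m)$-plane through $a$ meets $\Pi$ in a uniformly distributed line. So a subset of $\Pi$ is visible from $a$ in $\R^n$ exactly when it is visible from $a$ in $\Pi$. This gives one implication.

For the other, note that two distinct $(m+1)$-planes meet $E$ in essentially disjoint sets. So only countably many of them, say $\Pi_1,\Pi_2,\dots$, carry positive measure. By Theorem \ref{MainVis}, the set $E\setminus\bigcup\Pi_i$ is invisible from almost every point of $E$, and $E\cap\Pi_i$ is invisible from almost every point of $E\setminus\Pi_i$. By the case of codimension one, $E\cap\Pi_i$ is also invisible from almost every point of $E\cap\Pi_i$. Since a countable union of sets invisible from $a$ is invisible from $a$, the corollary follows.
\end{proof}

\end{document}
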